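# Magnetic skyrmions of every positive degree: a short existence proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muratov, Simon and Slastikov proved that the thin-film micromagnetic energy with Dzyaloshinskii–Moriya interaction has a minimizer of prescribed degree $d\ge1$ on a bounded planar domain, provided that the interaction is weak and the domain is large, both in terms of $d$. We give a short proof that needs neither assumption. Their cut-and-paste construction and covering argument are replaced by one formula: in a stereographic coordinate, add $a(\delta^2/z-\bar z)$ on the disc $|z|<\delta$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a nonempty bounded open set. For $m=(m',m_3)\in H^1(\Omega;\mathbb S^2)$, where $m'=(m_1,m_2)$, put

$$
\mathcal E(m)=\int_\Omega\Big(|\nabla m|^2-2\kappa\,m'\cdot\nabla m_3+(Q-1)|m'|^2\Big)\,dx,
$$

$$
J(m)=m\cdot(\partial_1m\times\partial_2m),\qquad \mathcal N(m)=\frac1{4\pi}\int_\Omega J(m)\,dx .
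$$

Define

$$
\mathcal A^\pm=\{m\in\pm e_3+H^1_0(\Omega;\mathbb R^3):\ |m|=1\text{ a.e.}\},\qquad
\mathcal A_d=\{m\in\mathcal A^-:\ \mathcal N(m)=d\},
$$

and $I_d=\inf_{\mathcal A_d}\mathcal E$, with $\inf\emptyset=+\infty$. If $\Omega$ is Lipschitz, $\mathcal A_d$ is the class of maps of degree $d$ with trace $-e_3$ on $\partial\Omega$. The question is whether $I_d$ is attained. The difficulty is that the degree can jump under weak convergence.

### Previous results

The best previous result that we know for general $d$ is the main theorem of Muratov, Simon and Slastikov.

**Theorem A** ([11, Theorem 2.1]). *There is a universal constant $\overline C>0$ with the following property. Let $\Omega$ be a bounded Lipschitz domain with first Dirichlet eigenvalue $\lambda_0$, and let $\kappa>0$, $Q\ge1$, $d\ge1$. If*

$$
\frac{2\kappa^2}{\sqrt{(Q-1)^2+4\lambda_0\kappa^2}+Q-1}\le\min\Big\{\frac2{d+1},\frac12\Big\}
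\qquad\text{and}\qquad|\Omega|\ge\frac{\overline C d}{\kappa^2},
$$

*then $\mathcal E$ has a minimizer in $\mathcal A_d$.*

We know of no proof other than the original one. The case $d=1$ with small $\kappa$ was treated earlier by Monteil, Muratov, Simon and Slastikov [10]. On the whole plane, the existence theory began with Melcher [9]. See [3] for the sharp range of $\kappa$ in degree one, and [6] for general degrees with a special potential.

### What is new

We give a shorter proof of Theorem A, which also removes both of its quantitative hypotheses.

**Theorem 1.** *Let $\Omega\subset\mathbb R^2$ be any nonempty bounded open set, and let $\kappa\neq0$ and $Q\in\mathbb R$. For every integer $d\ge0$, the energy $\mathcal E$ has a minimizer in $\mathcal A_d$. Moreover, $|I_{d+1}-I_d|<8\pi$.*

In particular, this settles the cases of a disc and a square with $Q=1$ and $d>1$, which were left open in [11]. It also shows that, in the continuum model, a given domain imposes no upper bound on the degree of a minimizer. Such a bound had been suggested in [11] on numerical grounds.

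As in [11], the main point is to show that raising the degree of a minimizer by one costs strictly less than $8\pi$. The proof in [11] uses a priori bounds and the Hardy–Littlewood maximal inequality to find a place where the map is close to $-e_3$ and has small energy density. It then interpolates to a constant on an annulus, inserts a truncated and rotated Belavin–Polyakov profile, and balances the resulting errors.

We instead write the energy as

$$
\mathcal E(m)=8\pi\mathcal N(m)+\int_\Omega|B(m)|^2+\int_\Omega W(m_3),
$$

where $W$ is a polynomial and, in a stereographic coordinate $w$, the quantity $|B(m)|$ is a positive multiple of $|\bar\partial w-\kappa/4|$. On a small disc $|z|<\delta$, we add $a(\delta^2/z-\bar z)$ to $w$. This has three effects.

* The added function vanishes on $|z|=\delta$, so no transition region is needed.
* Its pole raises the degree by one.
* It shifts $\bar\partial w$ by the constant $-a$. A suitable $a$ therefore removes the term $|B|^2$ from the disc, to leading order.

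This gives a strict gain at almost every point where $B(m)\ne0$. A first variation shows that $B(m)$ cannot vanish identically for a minimizer. The proof needs no quantitative choice of location, no induction on existence in lower degrees, and no regularity theory.

### Credits and tools

The decomposition of $\mathcal E$ is the known Bogomolny identity for chiral magnets; see Melcher [9], Döring and Melcher [4], and, for its stereographic form, Barton-Singer, Ross and Schroers [1]. For the Dirichlet energy, the idea of saving energy by fitting a bubble to the gradient of a map is due to Brezis and Coron [2] and Jost [7]; see also Kuwert [8]. The semicontinuity argument in Section 5 comes from [2] and is also used in [9, 11]. Our contribution is to combine these ideas through Lemmas 2 and 3.

We use the classical fact [2] that $\frac1{4\pi}\int_{\mathbb R^2}J(m)$ is an integer whenever $m\in H^1_{\rm loc}(\mathbb R^2;\mathbb S^2)$ and $\nabla m\in L^2(\mathbb R^2)$. Extending maps by a constant shows that $\mathcal N$ is integer valued on $\mathcal A^\pm$.

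Everything else we use is textbook material on Sobolev functions and Lebesgue points [5]. In particular, two Sobolev functions have the same gradient a.e. on the set where they agree.

## 2. Completing the square

Identify $\mathbb R^2$ with $\mathbb C$ and $\mathbb R^3$ with $\mathbb C\times\mathbb R$. Write $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. We use the inverse stereographic projection

$$
\sigma:\mathbb C\to\mathbb S^2\setminus\{e_3\},\qquad
\sigma(w)=\big(h(w)\bar w,\ 1-h(w)\big),\qquad h(w)=\frac2{1+|w|^2}.
$$

It is conformal and preserves orientation:

$$
|d\sigma_w(\xi)|=h(w)|\xi|,\qquad \sigma(w)\times d\sigma_w(\xi)=d\sigma_w(i\xi).
$$

The conformal factor satisfies

$$
0<h\le2,\qquad|\nabla\log h|\le1,\qquad\int_{\mathbb C}h^2=4\pi. \tag{1}
$$

For $m\in\mathbb S^2$ and $j=1,2$, let

$$
V_j(m)=(1-m_3)e_j+m_j(e_3-m).
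$$

Direct computation gives $V_1(\sigma(w))=d\sigma_w(1)$, $\ |V_1(m)|=1-m_3$ and $V_1(m)\times m=V_2(m)$. For a sphere-valued Sobolev map $m$, define

$$
B(m)=\partial_1m+m\times\partial_2m-\frac\kappa2V_1(m).
$$

If $m=\sigma(w)$ with $w\in H^1_{\rm loc}$, then $B(m)=d\sigma_w(2\bar\partial w-\kappa/2)$, and we have

$$
|B(m)|=2h(w)\Big|\bar\partial w-\frac\kappa4\Big|,\qquad
J(m)=h(w)^2\big(|\partial w|^2-|\bar\partial w|^2\big),\qquad
|\nabla m|=h(w)|\nabla w|. \tag{2}
$$

Now let $m\in\mathcal A^\pm$. Since $|m|=1$ and $m\cdot\partial_jm=0$,

$$
|\partial_1m+s\,m\times\partial_2m|^2=|\nabla m|^2-2sJ(m)\qquad(s=\pm1), \tag{3}
$$

and

$$
(\partial_1m+m\times\partial_2m)\cdot V_1(m)=\sum_{j=1}^2\partial_jm\cdot V_j(m)
=(1-m_3)\operatorname{div}m'+m'\cdot\nabla m_3 .
$$

As $m'\in H^1_0$, the last expression has integral $2\int_\Omega m'\cdot\nabla m_3$. Expanding $|B(m)|^2$ therefore gives

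$$
\mathcal E(m)=8\pi\mathcal N(m)+\int_\Omega\Big(|B(m)|^2+W(m_3)\Big)\,dx, \tag{4}
$$

where

$$
W(t)=(Q-1)(1-t^2)-\frac{\kappa^2}4(1-t)^2 .
$$

In the next two sections, $\mathcal A$ denotes either one of the classes $\mathcal A^+$ and $\mathcal A^-$.

## 3. Minimizers do not solve $B(m)=0$

**Lemma 2.** *Suppose that $m\in\mathcal A$, $m\not\equiv e_3$, and $m$ minimizes $\mathcal E$ among the maps in $\mathcal A$ of the same degree. Then $B(m)\not\equiv0$.*

*Proof.* Suppose that $B(m)\equiv0$. For $\varphi\in C_c^\infty(\Omega)$ and small $t\in\mathbb R$, let

$$
m^t=\frac{m+t\varphi e_3}{|m+t\varphi e_3|}\in\mathcal A .
$$

Then $m^t-m=O(t)$ in $H^1\cap L^\infty$. Hence $\|B(m^t)\|_{L^2}=O(t)$, and the integer $\mathcal N(m^t)$ equals $\mathcal N(m)$ for small $t$. Also $m_3^t=m_3+t\varphi(1-m_3^2)+O(t^2)$ uniformly. By (4),

$$
0\le\mathcal E(m^t)-\mathcal E(m)=t\int_\Omega\varphi\,(1-m_3^2)\,W'(m_3)\,dx+O(t^2).
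$$

Thus $(1-m_3^2)W'(m_3)=0$ a.e.

The polynomial $W$ is not constant, since $W(1)=0$ and $W(-1)=-\kappa^2$. So $m_3$ takes only finitely many values outside a null set, and $\nabla m_3=0$ a.e. The boundary condition then forces $m\equiv e_3$ or $m\equiv-e_3$. The first case is excluded by hypothesis. In the second, $B(m)=-\kappa e_1\neq0$, a contradiction. ∎

## 4. Adding a pole

**Lemma 3.** *Let $m\in\mathcal A$ with $m\not\equiv e_3$. Then*

$$
\inf\{\mathcal E(\tilde m):\ \tilde m\in\mathcal A,\ \mathcal N(\tilde m)=\mathcal N(m)+1\}\le\mathcal E(m)+8\pi ,
$$

*and the inequality is strict if $B(m)\not\equiv0$.*

*Proof.* Write $D_r=\{|z|<r\}$, and let $\langle f\rangle_r$ be the mean of $f$ over $D_r$.

**Step 1: a local coordinate.** This step only deals with the fact that $m$ need not be smooth.

Let $S=\{m\ne e_3,\ B(m)\neq0\}$ if $B(m)\not\equiv0$, and let $S=\{m\neq e_3\}$ otherwise. Since $B(m)=0$ a.e. on $\{m=e_3\}$, the set $S\subset\Omega$ has positive measure in both cases. Countably many open discs of radius $1/8$ cover $\mathbb C$. For one such disc $U$, with centre $c$, the set $G=\{x\in S:\ m(x)\in\sigma(U)\}$ therefore has positive measure.

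Choose a Lipschitz map $T:\mathbb R^3\to\overline U$ that equals $\sigma^{-1}$ on $\sigma(\overline U)$, by taking any Lipschitz extension and projecting onto $\overline U$. Put $w=T(m)\in H^1(\Omega;\mathbb C)$. Then $|w-c|\le1/8$, and $m=\sigma(w)$ wherever $m\in\sigma(U)$. In particular, (2) holds a.e. on $G$.

Pick a point of $G$ at which (2) holds and which is an $L^2$-Lebesgue point of $m$, $w$, $\nabla w$ and $B(m)$. Take it as the origin, and set

$$
b=\bar\partial w(0)-\frac\kappa4,\qquad
a=\begin{cases}b&\text{if }b\neq0,\\ 1&\text{if }b=0.\end{cases}
$$

By (2) and the choice of $S$, we have $b\neq0$ whenever $B(m)\not\equiv0$.

For a.e. small $r$, the trace of $m$ on $\partial D_r$ is absolutely continuous and satisfies

$$
\max_{\partial D_r}|m-m(0)|\le\frac1{2\pi r}\int_{\partial D_r}|m-m(0)|+\int_{\partial D_r}|\nabla m| .
$$

The average of the right side over $r\in(R/2,R)$ is at most

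$$
2\langle|m-m(0)|\rangle_R+2\sqrt\pi\,\|\nabla m\|_{L^2(D_R)},
$$

which tends to $0$ as $R\to0$. Since $\sigma(U)$ is a neighbourhood of $m(0)$ in $\mathbb S^2$, there is a sequence of radii $\delta\to0$ such that $\overline{D_\delta}\subset\Omega$ and $m=\sigma(w)$ on $\partial D_\delta$. All limits below are taken along this sequence.

**Step 2: the competitor and its degree.** Define

$$
w_\delta=w+a\Big(\frac{\delta^2}z-\bar z\Big),\qquad
m_\delta=\begin{cases}\sigma(w_\delta)&\text{in }D_\delta\setminus\{0\},\\ m&\text{in }\Omega\setminus D_\delta .\end{cases}
$$

The two traces on $\partial D_\delta$ agree, because $\delta^2/z=\bar z$ there.

Write $w_\delta=v+g_\delta$, where $v=w-a\bar z$ and $g_\delta=a\delta^2/z$. For small $\delta$ we have $|v-c|\le1/4$ in $D_\delta$, so (1) gives

$$
e^{-1/4}\le \frac{h(w_\delta)}{h(c+g_\delta)}\le e^{1/4}\qquad\text{in }D_\delta\setminus\{0\}.
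$$

The conformal change of variables $\zeta=g_\delta(z)$ gives

$$
\int_{D_\delta}h(c+g_\delta)^2|\partial g_\delta|^2=\int_{\{|\zeta|>|a|\delta\}}h(c+\zeta)^2\ \longrightarrow\ 4\pi
$$

from below. Consequently,

$$
P_\delta:=\frac1{4\pi}\int_{D_\delta}h(w_\delta)^2|\partial g_\delta|^2
\qquad\text{satisfies}\qquad e^{-1/2}-o(1)\le P_\delta\le e^{1/2}. \tag{5}
$$

In $D_\delta\setminus\{0\}$ we have $|\nabla m_\delta|\le2|\nabla v|+\sqrt2\,h(w_\delta)|\partial g_\delta|$, which is square integrable by (5). A point in the plane is removable for bounded functions with square-integrable gradient. Hence $m_\delta\in\mathcal A$.

We also have $\|\nabla v\|_{L^2(D_\delta)}\to0$ and $\int_{D_\delta}J(m)\to0$. Using (2), (5), the bound $h\le2$ and the Cauchy–Schwarz inequality, we obtain

$$
\begin{aligned}
\mathcal N(m_\delta)-\mathcal N(m)
&=\frac1{4\pi}\int_{D_\delta}\Big(h(w_\delta)^2\big(|\partial g_\delta+\partial v|^2-|\bar\partial v|^2\big)-J(m)\Big)\\
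&=P_\delta+o(1).
\end{aligned}
$$

The left side is an integer. Since $e^{1/2}<2$, it lies strictly between $0$ and $2$ for small $\delta$, by (5). Therefore $\mathcal N(m_\delta)=\mathcal N(m)+1$.

**Step 3: the energy.** Away from the origin, $\bar\partial w_\delta=\bar\partial w-a$. By (2) and the choice of the origin,

$$
\langle|B(m_\delta)|^2\rangle_\delta\le16\,\big\langle|\bar\partial w-\tfrac\kappa4-a|^2\big\rangle_\delta\to16|b-a|^2,
\qquad
\langle|B(m)|^2\rangle_\delta\to4h(w(0))^2|b|^2 .
$$

The map $\sigma$ is $2$-Lipschitz. In $D_\delta$ we have $|\delta^2/z-\bar z|\le\delta^2/|z|$, and the mean of $\delta^2/|z|$ over $D_\delta$ is $2\delta$. Hence

$$
\langle|m_\delta-m(0)|\rangle_\delta\le2\langle|w-w(0)|\rangle_\delta+4|a|\delta\to0 .
$$

Also $\langle|m-m(0)|\rangle_\delta\to0$. Since $W$ is Lipschitz on $[-1,1]$, it follows that $\langle W(m_{\delta,3})-W(m_3)\rangle_\delta\to0$.

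Applying (4) to $m_\delta$ and to $m$ now gives

$$
\mathcal E(m_\delta)\le\mathcal E(m)+8\pi+\pi\delta^2\Big(16|b-a|^2-4h(w(0))^2|b|^2+o(1)\Big).
$$

Letting $\delta\to0$ proves the inequality of the lemma. If $B(m)\not\equiv0$, then $a=b\neq0$, so the bracket is negative for small $\delta$ and the inequality is strict. ∎

## 5. Proof of Theorem 1

Lemmas 2 and 3, applied in $\mathcal A^-$, give

$$
I_{k+1}\le I_k+8\pi\quad\text{for all }k\in\mathbb Z,\ \text{ with strict inequality if $I_k$ is attained.} \tag{6}
$$

The bijection $m\mapsto-m$ from $\mathcal A^-$ to $\mathcal A^+$ preserves $\mathcal E$ and changes the sign of $\mathcal N$. A map of nonzero degree is not constant. So the same lemmas, applied in $\mathcal A^+$, give

$$
I_{k-1}\le I_k+8\pi\quad\text{for all }k\neq0,\ \text{ with strict inequality if $I_k$ is attained.} \tag{7}
$$

Fix $d\ge0$. Since $I_0\le\mathcal E(-e_3)=0$, inequality (6) yields $I_d\le8\pi d$. In particular, $\mathcal A_d\neq\emptyset$. By Young's inequality and $|m'|\le1$,

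$$
\mathcal E(m)\ge\frac12\int_\Omega|\nabla m|^2\,dx-\big(2\kappa^2+|Q-1|\big)|\Omega| .
$$

Thus $I_d$ is finite, and a minimizing sequence $(m_n)\subset\mathcal A_d$ is bounded in $H^1$. After passing to a subsequence, it converges weakly in $H^1$, strongly in $L^2$ and a.e. to some $m\in\mathcal A^-$. Let $N=\mathcal N(m)\in\mathbb Z$.

The two lower-order terms of $\mathcal E(m_n)$ converge to those of $\mathcal E(m)$. For $s=\pm1$, we also have

$$
\partial_1m_n+s\,m_n\times\partial_2m_n\ \rightharpoonup\ \partial_1m+s\,m\times\partial_2m\qquad\text{in }L^2 .
$$

By (3) and weak lower semicontinuity of the norm, $\mathcal E(m)-8\pi sN\le I_d-8\pi sd$ for both values of $s$. This is the first inequality in

$$
\mathcal E(m)+8\pi|d-N|\ \le\ I_d\ \le\ I_N+8\pi|d-N| . \tag{8}
$$

The second follows by going from $N$ to $d$ in unit steps. If $N<d$, use (6). If $N>d$, use (7) for $k=N,\dots,d+1$; these values are nonzero because $d\ge0$.

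By (8), $\mathcal E(m)\le I_N$, so $m$ attains $I_N$. If $N\neq d$, the first of the unit steps is therefore strict, and so is the second inequality in (8). This gives $\mathcal E(m)<I_N$, which is impossible. Hence $N=d$, and $m$ minimizes $\mathcal E$ over $\mathcal A_d$.

Finally, both $I_d$ and $I_{d+1}$ are now known to be attained. So (6) with $k=d$ and (7) with $k=d+1$ give $|I_{d+1}-I_d|<8\pi$. ∎
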